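\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Hausdorff dimension, diverging Schottky groups and H\"older maps between limit sets}
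\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courtois and Guilloux found the asymptotics of the Hausdorff dimension of the limit set when representations of a free group in $\Isom\HH^N$ degenerate to a Schottky action on a tree. We give a short proof of their theorem. After rescaling, the natural bijection between the limit sets is bi-H\"older with exponents tending to $1$, and this can be read directly on Gromov products. The proof uses no measure, no formula for the dimension and no embedding in a common space. It also gives their version of Bowen's theorem for $\CAT(-1)$-spaces.
\end{abstract}

\section{Introduction}

Our aim is to give an elementary proof of the theorem of Courtois and Guilloux \cite{CG} on the size of the limit sets of degenerating Schottky groups.

Let $\F_r$ be the free group on $s_1,\dots,s_r$, with $r\geq2$, and let $|g|$ be the word length. Let $(X,d,o)$ be a pointed $\CAT(-1)$-space, which need not be locally compact. For a representation $\rho:\F_r\to\Isom X$, we put
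\[
\ell_\rho(g):=d(o,\rho(g)o).
\]
As in \cite[Definition 3.1]{CG}, we call $\rho$ \emph{Schottky} if its orbit map $g\mapsto\rho(g)o$ is a quasi-isometric embedding. Equivalently, there is $K\geq1$ such that
\begin{equation}\label{eq:schottky}
\frac{|g|}{K}-K\leq \ell_\rho(g)\leq K|g|\qquad\text{for all }g\in\F_r.
\end{equation}
The limit set $\Lambda_\rho\subset\partial X$ carries the visual distance (see Section \ref{sec:boundary}), and $\Hdim\Lambda_\rho$ is its Hausdorff dimension. Neither this number nor the Schottky property depends on $o$.

By the work of Bowen \cite{Bowen}, $\Hdim\Lambda_\rho$ is continuous on the space of Schottky representations in $\Isom\HH^N$. We are concerned with sequences $\rho_k:\F_r\to\Isom\HH^N$ that are \emph{diverging}, in the sense that
\[
r_k:=\inf_{x\in\HH^N}\max_{1\leq j\leq r}d(x,\rho_k(s_j)x)\longrightarrow+\infty .
\]

\subsection{From McMullen's example to actions on trees}

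The model for such a degeneration is the following.

\begin{example}[McMullen's example]\label{ex:mcmullen}
Take three disjoint geodesics in the Poincar\'e disc, permuted by a rotation of order $3$ about the center, each cutting off a boundary arc of length $\theta$. The reflections in these geodesics generate a group $G_\theta$, which has a Schottky subgroup of index $2$. McMullen \cite{McM} showed that the limit set $\Lambda_\theta$ satisfies
\[
\Hdim\Lambda_\theta\sim\frac{\log2}{2|\log\theta|}\qquad\text{as }\theta\to0 .
\]
\end{example}

In general, the constant in such an equivalent comes from a tree. Fix a non-principal ultrafilter $\omega$ on $\N$, and points $o_k$ at which the infimum defining $r_k$ is attained up to $1$. The ultralimit of the spaces $(\HH^N,r_k^{-1}d,o_k)$ is a real tree with an isometric action of $\F_r$, a construction that goes back to \cite{MS,Bestvina,Paulin}. Let $T$ be the minimal invariant subtree and $\rho_\infty$ the action on $T$. A point $p\in T$ is represented by a sequence $(p_k)$ in $\HH^N$, and by the definition of the ultralimit
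\begin{equation}\label{eq:ultralimit}
d_T(p,\rho_\infty(g)p)=\lim_\omega\; r_k^{-1}\,d(p_k,\rho_k(g)p_k)\qquad\text{for all }g\in\F_r.
\end{equation}
We will use nothing else about the way the tree $T$ is built.

\begin{theorem}[{\cite[Theorems 1.3 and 5.8]{CG}}]\label{thm:main}
Let $\rho_k:\F_r\to\Isom\HH^N$ be a diverging sequence whose limit action $\rho_\infty$ on $T$ is Schottky. Then $\rho_k$ is Schottky for $\omega$-almost every $k$, and
\[
\lim_\omega\; r_k\Hdim\Lambda_{\rho_k}=\Hdim\Lambda_{\rho_\infty}.
\]
The same holds with an ordinary limit along a subsequence, and in fact along every subsequence on which the limits \eqref{eq:ultralimit} are ordinary limits.
\end{theorem}

\begin{remark}[Earlier proofs]
The proof in \cite{CG} first embeds the tree and the rescaled spaces in the infinite dimensional hyperbolic space $\HH^\infty$, using kernels of hyperbolic type, and adjusts the embeddings so that the orbits converge. It then extends Bowen's theorem to $\HH^\infty$ by means of Gibbs measures. The convergence in $\HH^\infty$ has its own interest and was developed further by Duchesne and Simon \cite{DS}; we neither use it nor reprove it.

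For $N\leq3$, Dang and Mehmeti \cite{DM} had treated meromorphic families through Berkovich spaces. Li, Matheus, Pan and Tao \cite{LMPT} recovered that result, with error terms, from a convergence of Selberg zeta functions. A related theorem of Cavallucci \cite{Cav} gives the continuity of the critical exponent under equivariant pointed Gromov-Hausdorff convergence of proper hyperbolic spaces. It assumes quasiconvex-cocompactness with a uniform bound on the codiameter, and rests on uniform orbit counting estimates.
\end{remark}

\subsection{Comparing actions on two different spaces}

The approaches above identify the dimension with another quantity and then study how that quantity varies. We compare the two limit sets directly. This leads to the following statement, whose hypothesis involves only finitely many distances.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $\sigma$ be a Schottky representation of $\F_r$ on a pointed $\CAT(-1)$-space. There is a constant $A>0$ with the following property. Let $L>A$ be an integer and let $\rho$ be a representation of $\F_r$, on any pointed $\CAT(-1)$-space, such that
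\begin{equation}\label{eq:close}
|\ell_\rho(g)-\ell_\sigma(g)|\leq1\qquad\text{whenever }|g|\leq2L .
\end{equation}
Then $\rho$ is Schottky and
\[
\frac{\Hdim\Lambda_\sigma}{1+A/L}\leq\Hdim\Lambda_\rho\leq\frac{\Hdim\Lambda_\sigma}{1-A/L}.
\]
\end{theorem}

The idea is that $\ell_\rho$ and $\ell_\sigma$ are both additive along reduced words, up to an error independent of $L$. Cutting a long word into blocks of length $L$, we see that they agree up to a factor $1+O(1/L)$. The visual distance between two limit points is roughly $e^{-\ell(m)}$, where $m$ is the common prefix of the corresponding infinite words. So the two visual distances agree up to an exponent $1+O(1/L)$.

Theorem \ref{thm:main} follows at once from Theorem \ref{thm:comparison} and \eqref{eq:ultralimit}, see Section \ref{sec:main}. We also recover the extension of Bowen's theorem proved in \cite{CG}.

\begin{corollary}[{\cite[Theorem 1.7]{CG}}]\label{cor:bowen}
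Let $R_k$, for $k\in\N\cup\{\infty\}$, be representations of $\F_r$ on one pointed $\CAT(-1)$-space $(X,d,o)$. Suppose that $R_\infty$ is Schottky and that $R_k(g)o\to R_\infty(g)o$ for every $g$. Then $\Hdim\Lambda_{R_k}\to\Hdim\Lambda_{R_\infty}$, and $\Lambda_{R_k}\to\Lambda_{R_\infty}$ for the Hausdorff distance in $\partial X$.
\end{corollary}

\subsection{Origin of the ideas}

The ingredients are known; our contribution is to observe that they suffice, and that they never require the two actions to be on the same space. Lemma \ref{lem:local} is a form of Gromov's local-to-global principle \cite{Gromov,CDP}, which also serves, following Xu, in \cite[Theorem 2.6]{CG}. Almost additivity along reduced words is the bounded cancellation of Cooper \cite{Cooper}. Estimates like \eqref{eq:lengths} below were proved by Kapovich and Lustig \cite{KL} for nearby actions on trees, and by Kassel \cite{Kassel} for small deformations of convex cocompact groups in a fixed Lie group. The tripod estimate \eqref{eq:tripod} is standard and corresponds to \cite[Lemma 3.4]{CG}. Controlling the dimension by H\"older exponents close to $1$ is classical for quasiconformal maps, see \cite{GV}.

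The proof of Theorem \ref{thm:main} relies on none of these works. It quotes only the facts, recalled in Section \ref{sec:boundary}, that are needed to define the visual distance.

\tableofcontents

\section{Gromov products in CAT(-1)-spaces}

This section fixes the notation and proves three short lemmas.

\subsection{Boundary and visual distance}\label{sec:boundary}

Let $(X,d,o)$ be a pointed $\CAT(-1)$-space. The Gromov product is the non-negative number
\[
\gp xyz:=\tfrac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr).
\]
Expanding the definition gives two identities:
\begin{align}
\gp xyz&=d(y,z)-\gp xzy,\label{eq:id1}\\
\gp xyo&=d(o,z)+\gp xyz-\gp oxz-\gp oyz.\label{eq:id2}
\end{align}

We recall some standard facts, see \cite[Sections 3.3--3.6]{DSU}. For all $x,y,z,w\in X$,
\begin{equation}\label{eq:strong}
e^{-\gp xzw}\leq e^{-\gp xyw}+e^{-\gp yzw}.
\end{equation}
Since $\log2<1$, this implies, for every real number $t$:
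\begin{equation}\label{eq:hyp}
\gp xyw>t\ \text{ and }\ \gp yzw>t\quad\Longrightarrow\quad\gp xzw>t-1 .
\end{equation}
A point of $\partial X$ is a class of sequences $(x_n)$ with $\gp{x_n}{x_m}o\to\infty$ as $n,m\to\infty$, two such sequences $(x_n)$ and $(y_n)$ being equivalent when $\gp{x_n}{y_n}o\to\infty$. If $(x_n)$ and $(y_n)$ represent $\xi$ and $\zeta$, the limit
\[
d_o(\xi,\zeta):=\lim_n e^{-\gp{x_n}{y_n}o}
\]
exists and depends only on $\xi$ and $\zeta$. This is the \emph{visual distance}.

For a representation $\rho$ of a group $\Gamma$ in $\Isom X$, the limit set $\Lambda_\rho$ consists of the points of $\partial X$ represented by a sequence $(\rho(g_n)o)$. We abbreviate
\[
\gp gh\rho:=\gp{\rho(g)o}{\rho(h)o}o .
\]
The next lemma is our only tool for estimating Hausdorff dimensions.

\begin{lemma}\label{lem:holder}
Let $\rho$ and $\sigma$ be representations of $\Gamma$ on two pointed $\CAT(-1)$-spaces. Suppose that, for some $0\leq\epsilon<1$ and $B\geq0$,
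\[
|\gp gh\rho-\gp gh\sigma|\leq\epsilon\,\gp gh\sigma+B\qquad\text{for all }g,h\in\Gamma .
\]
Then $\phi:\lim\sigma(g_n)o\mapsto\lim\rho(g_n)o$ is a bijection from $\Lambda_\sigma$ to $\Lambda_\rho$, and
\[
\frac{\Hdim\Lambda_\sigma}{1+\epsilon}\leq\Hdim\Lambda_\rho\leq\frac{\Hdim\Lambda_\sigma}{1-\epsilon}.
\]
\end{lemma}

\begin{proof}
One of the two Gromov products tends to infinity exactly when the other does, so $\phi$ is well defined and bijective. Passing to the limit in the hypothesis, we get
\[
e^{-B}d_o(\xi,\zeta)^{1+\epsilon}\leq d_o(\phi\xi,\phi\zeta)\leq e^{B}d_o(\xi,\zeta)^{1-\epsilon}.
\]
An $\alpha$-H\"older map $f$ multiplies Hausdorff dimension by at most $1/\alpha$, since $(\diam f(U))^{s/\alpha}\leq\mathrm{const}\cdot(\diam U)^s$ for every set $U$ of a cover. Apply this to $\phi$ with $\alpha=1-\epsilon$, and to $\phi^{-1}$ with $\alpha=1/(1+\epsilon)$.
\end{proof}

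\subsection{Straight sequences}

\begin{definition}
A sequence $x_0,\dots,x_n$ in $X$ is \emph{$c$-straight} if $\gp{x_i}{x_k}{x_j}\leq c$ for all $i\leq j\leq k$. A representation $\rho$ of $\F_r$ is \emph{$c$-straight} if the sequence $\rho(g_0)o,\dots,\rho(g_n)o$ is $c$-straight for every geodesic $g_0,\dots,g_n$ of the Cayley graph.
\end{definition}

If $|uv|=|u|+|v|$, the geodesic from $e$ to $uv$ passes through $u$. A $c$-straight representation therefore satisfies
\begin{equation}\label{eq:additive}
0\leq\ell_\rho(u)+\ell_\rho(v)-\ell_\rho(uv)\leq2c\qquad\text{whenever }|uv|=|u|+|v| .
\end{equation}

\begin{lemma}\label{lem:morse}
Every Schottky representation is $c$-straight for some $c\geq0$.
\end{lemma}

\begin{proof}
Let $(x_i)$ be the image of a geodesic of the Cayley graph, and let $i\leq j\leq k$. By \eqref{eq:schottky}, we have $|a-b|/K-K\leq d(x_a,x_b)\leq K|a-b|$ for all $a,b$.

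Suppose first that $X$ is a tree, which is the only case needed for Theorem \ref{thm:main}. Then $\gp{x_i}{x_k}{x_j}=d(x_j,z)$, where $z$ is the center of the tripod spanned by $x_i,x_j,x_k$. The broken geodesics through $x_i,\dots,x_j$ and through $x_j,\dots,x_k$ both contain $z$. So there are indices $a\leq j\leq b$ with $x_a$ and $x_b$ within $K/2$ of $z$. From $d(x_a,x_b)\leq K$ we get $j-a\leq b-a\leq2K^2$, hence $d(x_j,z)\leq2K^3+K$.

For a general $X$, we use the stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}: a quasi-geodesic in a $\CAT(-1)$-space stays within a distance $c$ of the segment joining its endpoints, where $c$ depends only on the quasi-geodesic constants. Thus $\gp{x_i}{x_k}{x_j}\leq d(x_j,[x_i,x_k])\leq c$.
\end{proof}

Straightness can be checked at a finite scale $L$. What matters for us is that the resulting constant does not depend on $L$.

\begin{lemma}[Local to global]\label{lem:local}
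Let $c\geq0$, let $L\geq1$ be an integer, and let $x_0,\dots,x_n\in X$ satisfy:
\begin{itemize}
\item[(a)] $\gp{x_i}{x_k}{x_j}\leq c$ whenever $j-L\leq i\leq j\leq k\leq j+L$;
\item[(b)] $d(x_i,x_{i+L})>2c+4$ whenever $0\leq i\leq n-L$.
\end{itemize}
Then the sequence is $(c+2)$-straight.
\end{lemma}

\begin{proof}
Otherwise, choose $i\leq j\leq k$ with $\gp{x_i}{x_k}{x_j}>c+2$ and $k-i$ minimal. This product is not zero, so $i<j<k$. Put $i':=\max(i,j-L)$ and $k':=\min(k,j+L)$. If $i'\neq i$, then \eqref{eq:id1}, (b) and minimality give
\[
\gp{x_i}{x_{i'}}{x_j}=d(x_{i'},x_j)-\gp{x_i}{x_j}{x_{i'}}>(2c+4)-(c+2)=c+2 ,
\]
and \eqref{eq:hyp} yields $\gp{x_{i'}}{x_k}{x_j}>c+1$. This last inequality also holds if $i'=i$. Symmetrically, either $k'=k$ or $\gp{x_k}{x_{k'}}{x_j}>c+2$. In both cases we obtain $\gp{x_{i'}}{x_{k'}}{x_j}>c$, using \eqref{eq:hyp} again in the second. This contradicts (a).
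\end{proof}

We now have all the geometry we need.

\section{Comparison and convergence of Hausdorff dimensions}

\subsection{Proof of Theorem \ref{thm:comparison}}

Let $K$ be a constant as in \eqref{eq:schottky} for $\sigma$. By Lemma \ref{lem:morse}, $\sigma$ is $c$-straight for some $c$. We set
\[
C:=c+4\qquad\text{and}\qquad A:=K(K+2C+1).
\]
Let $L>A$, let $\rho$ satisfy \eqref{eq:close}, and put $\epsilon:=A/L<1$.

\medskip
\noindent\textbf{Step 1: both representations are $C$-straight.}
This is clear for $\sigma$. Let $(g_i)$ be a geodesic of the Cayley graph and $x_i:=\rho(g_i)o$. When $|i-j|\leq2L$, the distance $d(x_i,x_j)=\ell_\rho(g_i^{-1}g_j)$ is within $1$ of the corresponding distance for $\sigma$. So the Gromov products in condition (a) of Lemma \ref{lem:local} are at most $c+2$. Moreover,
\[
d(x_i,x_{i+L})\geq L/K-K-1>2C=2(c+2)+4 .
\]
Lemma \ref{lem:local}, with $c+2$ in place of $c$, shows that $(x_i)$ is $C$-straight.

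\medskip
\noindent\textbf{Step 2: comparison of lengths.}
Cut the reduced word $g$ into $n=\lceil|g|/L\rceil$ consecutive blocks $u_1,\dots,u_n$ of length at most $L$. For $\pi=\rho$ and for $\pi=\sigma$, repeated use of \eqref{eq:additive} gives
\[
0\leq\sum_{i=1}^n\ell_\pi(u_i)-\ell_\pi(g)\leq2Cn .
\]
By \eqref{eq:close}, the two sums differ by at most $n$. Hence $|\ell_\rho(g)-\ell_\sigma(g)|\leq(2C+1)n$. As $|g|\leq K\ell_\sigma(g)+K^2$ and $K^2<L$, we have $n\leq K\ell_\sigma(g)/L+2$. Therefore
\begin{equation}\label{eq:lengths}
|\ell_\rho(g)-\ell_\sigma(g)|\leq\epsilon\,\ell_\sigma(g)+4C+2\qquad\text{for all }g\in\F_r .
\end{equation}
Since $\epsilon<1$, the representation $\rho$ is Schottky.

\medskip
\noindent\textbf{Step 3: comparison of Gromov products.}
Let $m$ be the longest common prefix of two reduced words $g$ and $h$. For $\pi=\rho$ or $\sigma$, apply \eqref{eq:id2} to $x=\pi(g)o$, $y=\pi(h)o$ and $z=\pi(m)o$. In the Cayley graph, $m$ lies on all three sides of the triangle $(e,g,h)$, so the three products based at $z$ belong to $[0,C]$. Thus
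\begin{equation}\label{eq:tripod}
|\gp gh\pi-\ell_\pi(m)|\leq2C .
\end{equation}
Combining this with \eqref{eq:lengths} for the word $m$, we find
\[
|\gp gh\rho-\gp gh\sigma|\leq\epsilon\,\ell_\sigma(m)+8C+2\leq\epsilon\,\gp gh\sigma+10C+2 .
\]
Lemma \ref{lem:holder} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Choose a point $p\in T$, represented by $(p_k)$. Let $A$ be the constant of Theorem \ref{thm:comparison} for the action $\sigma=\rho_\infty$ on $(T,d_T,p)$. The space $X_k:=(\HH^N,r_k^{-1}d,p_k)$ has curvature $-r_k^2$, so it is $\CAT(-1)$ once $r_k\geq1$. Its visual distance is that of $\HH^N$ raised to the power $1/r_k$. The limit set of $\rho_k$ in $\partial X_k$ therefore has dimension $r_k\Hdim\Lambda_{\rho_k}$.

Fix an integer $L>A$. There are finitely many words of length at most $2L$. So, by \eqref{eq:ultralimit}, the action of $\rho_k$ on $X_k$ satisfies \eqref{eq:close} for $\omega$-almost every $k$. By Theorem \ref{thm:comparison}, for $\omega$-almost every $k$ the representation $\rho_k$ is Schottky and
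\[
\frac{\Hdim\Lambda_{\rho_\infty}}{1+A/L}\leq r_k\Hdim\Lambda_{\rho_k}\leq\frac{\Hdim\Lambda_{\rho_\infty}}{1-A/L}.
\]
As $L$ is arbitrarily large, this proves the convergence along $\omega$.

Along a subsequence on which the limits \eqref{eq:ultralimit} are ordinary limits, the same argument applies with ``all large $k$'' in place of ``$\omega$-almost every $k$''. Such subsequences exist, because $\F_r$ is countable and every set in $\omega$ is infinite. \qed

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:comparison} remain true for any finitely generated group, if ``Schottky'' is read as \eqref{eq:schottky}. Indeed, freeness was used only to find $m$ in Step 3. A group with a representation satisfying \eqref{eq:schottky} is hyperbolic \cite[Theorem III.H.1.9]{BH}. So there is a constant $D$ such that, for every geodesic triangle of the Cayley graph, some element $m$ lies within $D$ of a vertex on each side. Both orbit maps are $(K+1)$-Lipschitz, so \eqref{eq:tripod} holds with $C+(K+1)D$ in place of $C$. This only changes the constant $B$ in Lemma \ref{lem:holder}.
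\end{remark}

The proof of the main theorem is complete. It remains to treat converging sequences and to return to the example.

\subsection{Proof of Corollary \ref{cor:bowen}}

We have $\ell_{R_k}(g)\to\ell_{R_\infty}(g)$ for every $g$. So, for each $L>A$, Theorem \ref{thm:comparison} applies to $\sigma=R_\infty$ and $\rho=R_k$ when $k$ is large. This gives the convergence of the dimensions. Its proof also shows that $R_\infty$ and these $R_k$ are $C$-straight, and provides bijections $\phi_k:\Lambda_{R_\infty}\to\Lambda_{R_k}$.

Fix $n\geq1$. Any $\xi\in\Lambda_{R_\infty}$ can be written $\lim_j R_\infty(g_j)o$ where, after extraction, all the $g_j$ have the same prefix $w$ of length $n$. By \eqref{eq:id1}, we have $\gp{g_j}{w}{\pi}\geq\ell_\pi(w)-C$ for $\pi=R_k$ and $\pi=R_\infty$. Using \eqref{eq:strong} twice and letting $j\to\infty$, we get
\[
d_o(\xi,\phi_k\xi)\leq e^{C-\ell_{R_\infty}(w)}+e^{-\gp{R_\infty(w)o}{R_k(w)o}o}+e^{C-\ell_{R_k}(w)} .
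\]
As $k\to\infty$, the right-hand side tends to $(2e^C+1)e^{-\ell_{R_\infty}(w)}$. There are finitely many words $w$ of length $n$, so by \eqref{eq:schottky}
\[
\limsup_k\ \sup_{\xi\in\Lambda_{R_\infty}} d_o(\xi,\phi_k\xi)\leq(2e^C+1)\,e^{K-n/K}.
\]
Letting $n\to\infty$ gives the Hausdorff convergence of the limit sets. \qed

\subsection{Back to McMullen's example}

In explicit cases, the lemmas can be applied by hand and give an error term.

\begin{example}[McMullen's example, continued]
The group $G_\theta$ of Example \ref{ex:mcmullen} is the image of a representation $\rho$ of $\Gamma=\Z/2*\Z/2*\Z/2$. Let $\sigma$ be the action of $\Gamma$ on its Cayley graph. This graph is the trivalent tree with edges of length $1$, whose boundary has dimension $\log2$.

Each of the three reflections moves the center $o$ of the disc by the distance $R$ given by $\cosh(R/2)\sin(\theta/2)=1$. Thus $R=2|\log\theta|+O(1)$. The orbit map sends a geodesic of the tree to the vertices $x_i$ of a broken geodesic with sides $R$ and angles $2\pi/3$. The law of cosines gives $\cosh d(x_{i-1},x_{i+1})\geq\cosh^2R\geq e^{2R}/4$, so that $\gp{x_{i-1}}{x_{i+1}}{x_i}\leq\log2<1$.

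Assume $R>6$. By Lemma \ref{lem:local} with $L=c=1$, the sequence $(x_i)$ is $3$-straight. If $m$ is the longest common prefix of $g$ and $h$, then $\gp gh\sigma=|m|$, while \eqref{eq:additive} and \eqref{eq:tripod} give $\bigl|\gp gh\rho-R|m|\bigr|\leq6|m|+6$. Lemma \ref{lem:holder}, applied in $(\HH^2,R^{-1}d)$ with $\epsilon=6/R$, yields
\[
\frac{\log2}{R+6}\leq\Hdim\Lambda_\theta\leq\frac{\log2}{R-6}.
\]
This is McMullen's equivalent, with an error $O(|\log\theta|^{-2})$. A much sharper expansion is obtained by analytic methods in \cite{LMPT}.
\end{example}

\end{document}
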